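\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\ \hfill\mbox{$\Diamond$}\vspace{\baselineskip}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent {\bf Proof:}}{{\qed}}

\newcommand{\iv}{{\cal I}}
\newcommand{\CE}{{\cal C}_{\cal E}}
\newcommand{\CD}{{\cal C}_{\cal D}}
\newcommand{\bl}[1]{\langle #1\rangle}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\1}{\hat{1}}
\newcommand{\0}{\hat{0}}

\begin{document}

\title{Flag vectors of Eulerian posets through rank seven:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayer and Hetyei determined the closed cone of flag vectors of Eulerian
posets in ranks up to seven.
A short proof of their theorem is given, with no machine computation.
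The extreme rays are found from the signs of six coefficients of the
$cd$-index.
The posets that realize them are checked by means of the M\"obius function.
Shorter proofs are also given for their families of inequalities, extreme
rays and facets in arbitrary rank.
\end{abstract}

\section{Introduction}

Eulerian posets generalize the face lattices of convex polytopes.
The linear equations on their flag vectors were found by Bayer and Billera
(\cite{BB}), and are encoded in Fine's $cd$-index (\cite{BK}).
Billera and Liu (\cite{BL}) asked for the linear inequalities, that is, for
the closed cone $\CE^{n+1}$ generated by the flag vectors of Eulerian posets
of rank $n+1$.
The corresponding question for all graded posets was answered by Billera and
Hetyei (\cite{BiH}).

The main theorem of Bayer and Hetyei (\cite[Theorems 4.7 and 4.8]{BH})
lists all extreme rays and facets of $\CE^{n+1}$ for $n+1\le 7$.
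In rank seven the cone has dimension 13, with 24 extreme rays and 23 facets.
Completeness of the lists is checked there with the program PORTA through
rank six, and is stated without a written derivation in rank seven.
(See \cite{data} for supplementary data.)
Four of the rays come from glued posets, for which the Eulerian condition is
left to the reader.
The sequel \cite{BH2} quotes the theorem, and we know of no other proof.

Our purpose is to prove the whole theorem by hand.
The main simplification comes from using the $cd$-index in place of the flag
$L$-vector of \cite{BH}.
Each of the 23 forms then becomes a sum of at most six coordinates, and the
signs of the coordinates of a vector tell us which generator can be
subtracted from it.
This replaces the convex hull computation.
The supporting results become shorter too.
One double count replaces the analysis of connected components in
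\cite[Theorem 3.2]{BH}, and monotonicity replaces the supporting hyperplanes
of \cite[Theorem 4.2]{BH}.
The four special rays are obtained from a lemma that changes one value of
the M\"obius function at a time.

The inequalities and rays themselves are those of \cite{BH}, and our special
posets are adapted from theirs.
Other borrowed ideas are credited where they occur.
Apart from elementary convexity, we assume only Philip Hall's theorem and
the existence of the $cd$-index.

The rest of this section fixes notation and coordinates.
Section~\ref{half} constructs points of the cone, and Section~\ref{ineq}
proves the inequalities.
Section~\ref{cone} contains the main theorem, as Theorems~\ref{rank6}
and~\ref{rank7}.
The special posets are in Appendix~\ref{special}.
Appendix~\ref{allfacets}, which the main theorem does not use, treats facets
in arbitrary rank.

\subsection{Background}

All posets are finite and graded, with minimum $\0$, maximum $\1$ and rank
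function $\rho$.
Write $[s,t]=\{s,\ldots,t\}$ for integers $s$ and $t$.
For $P$ of rank $n+1$ and $S\subseteq[1,n]$, an {\em $S$-chain} is a chain
whose set of ranks is $S$.
The numbers $f_S(P)$ of $S$-chains form the {\em flag vector} $f(P)$.
An interval $[x,y]$ of $P$ has rank $\rho(x,y)=\rho(y)-\rho(x)$ and
{\em gap} $[\rho(x)+1,\rho(y)-1]$.
Hall's theorem (\cite[Proposition 3.8.5]{EC}) gives the M\"obius function as
\begin{equation}\label{hall}
\mu(x,y)=\sum_{x=z_0<\cdots<z_k=y}(-1)^k .
\end{equation}

A poset is {\em Eulerian} if each interval of positive rank has as many
elements of even rank as of odd rank.
Its intervals of rank two then have two middle elements.
Hence every interval has at least two elements of each rank in its gap.

Let ${\bf a}$ and ${\bf b}$ be noncommuting variables.
Put $\Psi_P=\sum_S f_S(P)\,w_1\cdots w_n$, where $w_i={\bf b}$ for $i\in S$
and $w_i={\bf a}-{\bf b}$ otherwise.

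\begin{theorem}[\cite{BB,BK}]\label{cd}
If $P$ is Eulerian, then $\Psi_P$ is a polynomial in
${\bf c}={\bf a}+{\bf b}$ and ${\bf d}={\bf ab}+{\bf ba}$.
\end{theorem}

\subsection{Coordinates from the $cd$-index}

We rescale the flag vector of an Eulerian poset to
$g_S(P)=2^{-|S|}f_S(P)$, and from now on regard $\CE^{n+1}$ as the closed
convex cone generated by the vectors $g(P)$.

Vectors indexed by subsets of $[1,n]$ are multiplied entry by entry.
For $I\subseteq[1,n]$, let $\bl{I}$ have entry $1$ at the sets that meet $I$
and entry $0$ elsewhere.
Write $\bl{s,t}$ when $I=[s,t]$.
Then
\begin{equation}\label{union}
\bl{I}\bl{J}=\bl{I}+\bl{J}-\bl{I\cup J}.
\end{equation}

A set $A\subseteq[1,n-1]$ is {\em sparse} if it has no two consecutive
elements.
Its {\em dominoes} are the disjoint intervals $[i,i+1]$, $i\in A$.
Put
\[e_A=\prod_{i\in A}\bl{i,i+1}.\]
The invertible substitution ${\bf a}\mapsto{\bf a}+{\bf b}/2$,
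${\bf b}\mapsto{\bf b}/2$ turns $\Psi_P$ into the generating function of
$g(P)$, with $S$ recorded by the positions of ${\bf b}$.
It sends ${\bf c}$ to ${\bf a}+{\bf b}$ and $2{\bf d}$ to
${\bf ab}+{\bf ba}+{\bf bb}$.
So the words in ${\bf c}$ and $2{\bf d}$, which are linearly independent,
become the vectors $e_A$.
By Theorem~\ref{cd}, every $v\in\CE^{n+1}$ is uniquely of the form
\[v=\sum_{A\ {\rm sparse}}c_Ae_A .\]
We work in the span of the $e_A$, with coordinates $c_A$, and abbreviate
$c_{\{1,3\}}$ as $c_{13}$, and so on.
The entry $v_S$ is the sum of the $c_A$ for which $S$ meets every domino
of $A$.
Poset duality acts on the cone, replacing $i$ by $n-i$ in the subscripts
of $c_A$ and $e_A$.

\section{Half-Eulerian posets}\label{half}

\begin{definition}[\cite{BH}]
{\em The {\em horizontal double} $DP$ has two copies of each element of $P$
other than $\0$ and $\1$.
A copy of $x$ is less than a copy of $y$ exactly when $x<y$.
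If $DP$ is Eulerian, $P$ is {\em half-Eulerian}.}
\end{definition}

Since $g(DP)=f(P)$, the flag vectors of half-Eulerian posets of rank $n+1$
generate a closed subcone $\CD^{n+1}$ of $\CE^{n+1}$.
Call an interval $[x,y]$ {\em bad} if its rank is positive and even and
$\mu(x,y)\ne0$.
The next criterion is from \cite{BH2}; here is a direct proof.

\begin{lemma}\label{crit}
A poset is half-Eulerian if and only if it has no bad interval.
\end{lemma}
\begin{proof}
Work in the incidence algebra of $P$, with identity $\delta$ and zeta
function $\zeta=\mu^{-1}$.
Let a bar denote the automorphism that multiplies the $(x,y)$ entry by
$(-1)^{\rho(x,y)}$.
The elements of an interval of $DP$ over $x<y$, counted with alternating
signs, add up to the $(x,y)$ entry of
\[2\zeta\bar\zeta-\zeta-\bar\zeta=\zeta\,(2\delta-\mu-\bar\mu)\,\bar\zeta .\]
The diagonal entries are zero.
So $DP$ is Eulerian exactly when $\mu+\bar\mu=2\delta$.
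\end{proof}

We use the posets of Billera and Hetyei (\cite{BiH}).
Take intervals $I_1,\ldots,I_k\subseteq[1,n]$ and positive integer
{\em multiplicities} $N_1,\ldots,N_k$.
The poset {\em built from} these data has, in rank $r\in[0,n+1]$, the tuples
$(u_j: r\in I_j)$ with $u_j\in[1,N_j]$.
Elements of different ranks are comparable when their common coordinates
agree.
This is transitive because the $I_j$ are intervals.
An $S$-chain is a choice of $u_j$ for each $I_j$ that meets $S$, so
\begin{equation}\label{flag}
f_S=\prod_{I_j\cap S\ne\emptyset}N_j .
\end{equation}
As all $N_j$ tend to infinity, $f/(N_1\cdots N_k)$ tends to
$\bl{I_1}\cdots\bl{I_k}$.

In an interval $[x,y]$ with gap $J$, the coordinates left free by $x$ and
$y$ are those with $I_j\subseteq J$.
Using only these indices $j$, we have
\begin{equation}\label{mobius}
\mu(x,y)=-\sum_K\ \prod_{j\in K}(1-N_j)\prod_{j\notin K}N_j ,
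\qquad\mbox{summed over $K$ with }\bigcup_{j\in K}I_j=J .
\end{equation}
Indeed, (\ref{hall}) and (\ref{flag}) give
$\mu(x,y)=-\sum_{S\subseteq J}(-1)^{|S|}\prod_j(N_j+(1-N_j)\chi_j)$, where
$\chi_j$ is $1$ if $S$ misses $I_j$ and $0$ otherwise.
After expanding, the term indexed by $K$ is summed with alternating signs
over the subsets of $J\setminus\bigcup_{j\in K}I_j$.
It survives only if this set is empty.
In particular, {\em the gap of a bad interval is a union of some $I_j$ and
has odd size}.

An {\em even interval system} is an antichain $\iv$ of intervals in $[1,n]$
such that $|I\cap J|$ is even for all $I,J\in\iv$, including $I=J$.
Put $\bl{\iv}=\prod_{I\in\iv}\bl{I}$.
In our scaling this is the flag vector of the doubled limit poset
$DP(n,\iv)$ of \cite{BH}.

\begin{proposition}\label{even}
If $\iv$ is an even interval system, then $\bl{\iv}\in\CD^{n+1}$.
\end{proposition}
\begin{proof}
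An intersection of several intervals is the intersection of at most two of
them.
By inclusion-exclusion, every union of members of $\iv$ has even size.
So the posets built from $\iv$ have no bad intervals.
\end{proof}

In particular the cone contains every $e_A$, as observed in
\cite[Proposition 2.9]{BH}, and so has full dimension.
For $n=6$ there are thirteen vectors $e_A$.
Seven more even interval systems give, by (\ref{union}),
\begin{equation}\label{seven}
\begin{gathered}
\begin{aligned}
\bl{1,4}&=e_1+e_3-e_{13}, &\quad \bl{1,4}\bl{3,6}&=e_3+e_{15}-e_{135},\\
\bl{2,5}&=e_2+e_4-e_{24}, & \bl{1,2}\bl{3,6}&=e_{13}+e_{15}-e_{135},\\
\bl{3,6}&=e_3+e_5-e_{35}, & \bl{1,4}\bl{5,6}&=e_{35}+e_{15}-e_{135},
\end{aligned}\\
\bl{1,6}=e_1+e_3+e_5-e_{13}-e_{15}-e_{35}+e_{135}.
\end{gathered}
\end{equation}

To get further points, we start from a poset with bad intervals and repair
them one by one.

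\begin{lemma}[Patching Lemma]\label{patch}
Let $[x,y]\subseteq P$ have even rank at least four and gap $[s,t]$.
Suppose that $\mu(x,y)=pq-1$ for positive integers $p$ and $q$, and that
$[\0,x]$ and $[y,\1]$ are chains.
Then new elements can be inserted between $x$ and $y$ so that
\begin{enumerate}
\item $\mu(x,y)$ becomes $0$, the other values of $\mu$ on $P$ are unchanged,
and no bad interval has a new endpoint;
\item the flag vector grows by $pq\,\bl{s,s+1}\bl{s+1,t}+O(p+q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be built from $[s,s+1]$ and $[s+1,t]$, with multiplicities $p+1$ and
$q+1$, on the ranks $s-1,\ldots,t+1$.
By (\ref{mobius}), $\mu(R)=-pq$, and no proper interval of $R$ is bad.
Identify the bottom of $R$ with $x$ and the top with $y$, and add only the
relations forced by transitivity.

In the sum (\ref{hall}) for $\mu(w,z)$, consider the chains that contain a
new element, possibly as an endpoint.
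If $w<x$, they cancel in pairs by insertion or deletion of $x$.
If $z>y$, they cancel in the same way using $y$.
Otherwise such chains exist only when $w,z\in R$.
Then either $[w,z]$ is a proper interval of $R$, or $(w,z)=(x,y)$ and these
chains contribute $\mu(R)+1=1-pq$.
This proves the first statement.

New $S$-chains exist only if $S$ meets $[s,t]$.
In that case there are $f_{S\cap[s,t]}(R)$ of them, because $[\0,x]$ and
$[y,\1]$ are chains.
Now apply (\ref{flag}).
\end{proof}

The lemma yields the four special vectors of \cite{BH}, numbered here as
they are there.
The proof is in Appendix~\ref{special}.

\begin{proposition}\label{four}
The cone $\CD^7$ contains $X_2=e_2+e_4-e_3+e_{13}+e_{35}$ and
\[X_1=X_2-e_{24}+e_{15}-e_{135},\quad
X_3=X_2-e_{24}+e_{14},\quad X_4=X_2-e_{24}+e_{25}.\]
\end{proposition}

\section{Inequalities}\label{ineq}

The first family and its proof are from \cite[Proposition 3.1]{BH}.
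(See also \cite{BL}.)

\begin{proposition}[Inequality Lemma]\label{IL}
Let $T\subseteq V\subseteq[1,n]$, with at most one element of $T$ in each
maximal interval of $V$, and let $S=[1,n]\setminus V$.
Then on $\CE^{n+1}$
\[F_{T,V}:=\sum_{R\subseteq T}(-1)^{|T\setminus R|}g_{S\cup R}\ge0 .\]
\end{proposition}
\begin{proof}
An $S$-chain $C$ of an Eulerian poset can be extended to rank $t\in T$ in
$n_t(C)\ge2$ ways, and the choices for different $t$ are independent.
So $2^{|S|+|T|}F_{T,V}=\sum_C\prod_{t\in T}(n_t(C)-2)\ge0$.
\end{proof}

These forms are easy to write in our coordinates:
\begin{equation}\label{rule}
\parbox{0.85\textwidth}{\em $F_{T,V}$ is the sum of those $c_A$ for which
the dominoes of $A$ contained in $V$ all meet $T$ and together cover $T$.}
\end{equation}
To see this, note that the entry of $e_A$ at $S\cup R$ is $1$ exactly when
$R$ meets each of these dominoes.
If one of them misses $T$, this never happens.
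Otherwise each contains just one element of $T$, and the condition is
$R\supseteq T'$, where $T'$ is the part of $T$ that they cover.
The alternating sum over such $R$ is $1$ if $T'=T$, and $0$ if not.

The second family is \cite[Theorem 3.2]{BH}.
The device of selecting the first elements in a fixed order comes from
\cite{BiH,BH2}, where it is applied to maximal chains.
We need it in one rank only.

\begin{theorem}\label{ijk}
For $1\le i<j<k\le n$, Eulerian posets of rank $n+1$ satisfy
$f_{ik}-2f_i-2f_k+2f_j\ge0$.
Equivalently, $G_{ijk}:=g_{ik}-g_i-g_k+g_j\ge0$.
\end{theorem}
\begin{proof}
Order the elements of rank $j$ arbitrarily.
Let each element of rank $i$ or $k$ {\em mark} the first two elements of
rank $j$ comparable with it.
We count the $\{i,j,k\}$-chains $x<y<z$ in which $x$ or $z$ marks $y$.
Such a $y$ is one of the first two elements of rank $j$ in $[x,z]$, so there
are at most $2f_{ik}$ of these chains.

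Now fix $y$.
Suppose it is marked by $\alpha$ of the $p\ge2$ elements of rank $i$ below
it, and by $\beta$ of the $q\ge2$ elements of rank $k$ above it.
The number of counted chains through $y$ is
\[\alpha q+\beta p-\alpha\beta\ \ge\ 2\alpha+2\beta-4 .\]
The inequality holds because the difference of the two sides is affine in
each of $\alpha$ and $\beta$, and its values at the corners of the rectangle
$0\le\alpha\le p$, $0\le\beta\le q$ are $4$, $p(q-2)+4$, $q(p-2)+4$ and
$(p-2)(q-2)$.
Summing over $y$ gives $2f_{ik}\ge4f_i+4f_k-4f_j$.
\end{proof}

Bayer and Hetyei sort the facets according to whether they belong to the
following subfamily, that of \cite[Theorem 4.6]{BH}.
In Section~\ref{cone} the definition serves only to record this sorting.

\begin{definition}\label{adm}
{\em A pair $M\subseteq V$ of subsets of $[1,n]$ is {\em admissible} if the
maximal intervals of $[0,n+1]\setminus V$ have at most three elements, and
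every maximal interval $[s,t]$ of $V$ satisfies these conditions:
\begin{enumerate}
\item[($i$)] $s<t$, and $M\cap[s,t]$ is empty, $[s,s+1]$ or $[t-1,t]$;
\item[($ii$)] $M$ meets $\{s-2,s\}$ unless $s=1$, and $M$ meets $\{t,t+2\}$
unless $t=n$.
\end{enumerate}
Its {\em admissible form} is $F_{T,V}$, where $T$ contains, for each $[s,t]$
that meets $M$, one endpoint of $[s,t]$ lying in $M$.}
\end{definition}

In \cite{BH} this form is written
$(-1)^{|M|/2}\sum_{M\subseteq Q\subseteq V}L_Q$, where
$g=\sum_QL_Q(1-\bl{Q})$ and $Q$ runs over disjoint unions of dominoes.
The two agree: $F_{T,V}(1-\bl{Q})$ is $(-1)^{|T|}$ if
$T\subseteq Q\subseteq V$ and $0$ otherwise, and each such $Q$ contains $M$.

\section{Extreme Rays and Facets of the Cone}\label{cone}

We begin with \cite[Theorem 4.2]{BH}.
As in the argument of \cite{BiH} for all graded posets, the point is that
the entries of $\bl{\iv}$ are zeros and ones.

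\begin{theorem}\label{extreme}
If $\iv$ is an even interval system on $[1,n]$, then $\bl{\iv}$ spans an
extreme ray of $\CE^{n+1}$.
\end{theorem}
\begin{proof}
The Inequality Lemma with $|T|\le1$ gives $0\le v_S\le v_{[1,n]}$ for all
$v$ in the cone.
For each $S$, one of these two inequalities is an equality at $\bl{\iv}$.
If $\bl{\iv}=v+v'$ with $v$ and $v'$ in the cone, the same equalities hold
at $v$.
Thus $v=v_{[1,n]}\bl{\iv}$.
\end{proof}

Below we specify $F_{T,V}$ by listing $V$ and underlining $T$.

\begin{theorem}[Bayer and Hetyei]\label{rank6}
Let $n\le5$.
Then $\CE^{n+1}$ is polyhedral, with $\binom{n}{\lfloor n/2\rfloor}$ extreme
rays and the same number of facets.
The rays are spanned by the vectors $\bl{\iv}$ of the even interval systems.
The facets are given by $f_\emptyset\ge0$ and by admissible forms.
\end{theorem}
\begin{proof}
Take $c_\emptyset=f_\emptyset$, the following admissible forms, computed by
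(\ref{rule}), and their duals.
\[\begin{array}{ll}
n=2,3: & c_1\ (\ul12);\\[2pt]
n=4: & c_1\ (\ul1234),\quad c_1+c_{13}\ (\ul12),\quad c_2\ (\ul23);\\[2pt]
n=5: & c_1\ (\ul12345),\quad c_1+c_{13}\ (\ul12\,45),\quad
       c_{14}\ (\ul12\,\ul45),\\
     & c_2\ (\ul2345),\quad c_2+c_{24}\ (\ul23).
\end{array}\]
For $n\le3$ they define an orthant.
For $n=4$ they define the product of two half-lines and the cone
$\{c_1,\ c_3,\ c_1+c_{13},\ c_3+c_{13}\ge0\}$.
This is a cone over a quadrilateral, with rays $e_1$, $e_3$, $e_{13}$ and
$\bl{1,4}$.
For $n=5$ they define the product of two half-lines and two such cones, the
second with rays $e_2$, $e_4$, $e_{24}$ and $\bl{2,5}$.
All the rays lie in $\CE^{n+1}$ by Proposition~\ref{even}, so the cone
defined is $\CE^{n+1}$.
For $n=0,\ldots,5$ it has $1,1,2,3,6,10$ rays, and as many facets.
\end{proof}

\begin{table}[ht]
\[\renewcommand{\arraystretch}{1.15}
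\begin{array}{l|l|l}
\mbox{source}&\mbox{form}&\mbox{dual form, if different}\\ \hline
123456        & c_\emptyset & \\
\ul12\,\ul56  & c_{15}+c_{135} & \\
\ul34         & \tau:=c_3+c_{13}+c_{35}+c_{135} & \\
\ul123456     & c_1 & c_5\\
\ul12\,456    & c_1+c_{13} & c_5+c_{35}\\
\ul23456      & c_2 & c_4\\
\ul23\,56     & c_2+c_{24} & c_4+c_{24}\\
\ul3456       & c_3+c_{13} & c_3+c_{35}\\
\ul12\,\ul45  & c_{14} & c_{25}\\ \hline
\ul12345      & c_1+c_{15} & c_5+c_{15}\\
12\ul3456     & c_2+c_3 & c_4+c_3\\ \hline
G_{136}       & c_2+c_3+c_{15} & c_4+c_3+c_{15}\\
G_{235}       & \sigma_2 & \sigma_4
\end{array}\]
\caption{The 23 forms in rank seven. Here
$\sigma_j=c_j+c_3+c_{14}+c_{15}+c_{24}+c_{25}$.}
\label{forms}
\end{table}

\begin{theorem}[Bayer and Hetyei]\label{rank7}
{\em ($i$)} The cone $\CE^7$ is polyhedral and has 24 extreme rays.
Twenty are spanned by the vectors $\bl{\iv}$ of the even interval systems on
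$[1,6]$, and the others by $X_1,\ldots,X_4$.

{\em ($ii$)} Its facets are given by the 23 forms of Table~\ref{forms}.
The first fifteen are admissible forms, the next four are further instances
of the Inequality Lemma, and the last four are instances of
Theorem~\ref{ijk}.
\end{theorem}
\begin{proof}
The forms in the table are read off from (\ref{rule}) and from the formula
for $v_S$ in Section 1.2.
Let $K$ be the cone on which they are all nonnegative.
They vanish together only at $0$, so $K$ is generated by its extreme rays.
Call the thirteen $e_A$, the seven vectors (\ref{seven}) and the four $X_i$
the {\em generators}.
By Sections~\ref{half} and~\ref{ineq} the generators lie in $\CD^7$, and
$\CD^7\subseteq\CE^7\subseteq K$.

Step 1 shows that the generators generate $K$.
Say that $u$ {\em fits} $v$ if each of the 23 forms that is positive at $u$
is positive at $v$.
For $v\in K$ this implies $v-\varepsilon u\in K$ for small $\varepsilon>0$.
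So a vector on an extreme ray is a multiple of any generator that fits it.
It therefore suffices to find a generator that fits a given nonzero
$v=\sum c_Ae_A\in K$.

Only $c_{15}$, $c_3$, $c_{24}$, $c_{13}$, $c_{35}$ and $c_{135}$ can be
negative.
In each case below we assume that no earlier case applies.
The index $j$ takes both values $2$ and $4$.

{\em Case 1.} $c_{15}<0$, or both $c_{13}<0$ and $c_{35}<0$.
Either hypothesis forces $c_1$, $c_5$ and $c_j+c_3$ to be positive.
These are the only forms positive at $\bl{1,6}$, so $\bl{1,6}$ fits.

{\em Case 2.} $c_3<0$.
Then $c_j$, $c_{13}$ and $c_{35}$ are positive, and hence so are the forms
$c_j$, $c_1+c_{13}$ and $c_5+c_{35}$.
The other forms positive at the $X_i$ are
\begin{equation}\label{supports}
\begin{array}{ll}
X_1:\ c_1+c_{15},\ \ c_5+c_{15},\ \ c_j+c_3+c_{15};\qquad &
X_3:\ \tau,\ \ c_{14};\\
X_2:\ \tau,\ \ c_j+c_{24}; & X_4:\ \tau,\ \ c_{25}.
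\end{array}
\end{equation}
If $c_{15}>0$, then $X_1$ fits.
Otherwise $c_{15}=0$, so $c_{135}\ge0$ and $\tau\ge c_{35}>0$.
Now $X_3$ fits if $c_{14}>0$, and $X_4$ fits if $c_{25}>0$.
If both are zero, then $c_j+c_{24}=\sigma_j-c_3>0$, and $X_2$ fits.

{\em Case 3.} $c_{24}<0$.
Then $c_j$, $c_j+c_3$ and $c_j+c_3+c_{15}$ are positive.
These are the only forms positive at $\bl{2,5}$, so $\bl{2,5}$ fits.

{\em Case 4.} One of $c_{13}$ and $c_{35}$ is negative.
By duality assume $c_{13}<0\le c_{35}$.
Then $c_1,c_3>0$.
Every form positive at $\bl{1,4}$ contains $c_1$ or $c_3$, and contains
neither $c_{13}$ nor $c_{135}$.
So $\bl{1,4}$ fits.

{\em Case 5.} $c_{135}$ is the only negative coordinate.
Then $c_{15}>0$, and $\tau\ge0$ gives $c_B>0$ for one of the subscripts
$B=3,13,35$.
Both forms containing $c_{135}$ vanish at the generator
$e_B+e_{15}-e_{135}$, so it fits.

{\em Case 6.} No coordinate is negative.
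Then any $e_A$ with $c_A>0$ fits.

Thus $\CD^7=\CE^7=K$.

Step 2 shows that all the generators are extreme.
Theorem~\ref{extreme} covers the first twenty.
Suppose $X_i$ is a nonnegative combination of the other generators.
Only $X_1,\ldots,X_4$ have $c_3<0$, so the combination uses some $X_k$ with
$k\ne i$.
But (\ref{supports}) contains a form that is positive at $X_k$ and zero at
$X_i$, a contradiction.
Each $X_i$ has entry $1$ at $\{2\}$ and entry at least $2$ at $[1,6]$, so it
is not a multiple of any $\bl{\iv}$.
This proves ($i$).

Step 3 shows that all the forms give facets.
Since $K$ has full dimension, it is enough that no form be a nonnegative
combination of the others.
All coefficients are nonnegative, so such a combination for $F$ could use
only forms whose variables all occur in $F$.
If $F$ is not $\sigma_2$ or $\sigma_4$, none of these other forms contains
the variable written last in $F$.
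If $F=\sigma_j$, then matching $c_{24}$ and $c_{15}$ requires both
$c_j+c_{24}$ and $c_j+c_3+c_{15}$ with coefficient one.
This makes the coefficient of $c_j$ at least two, which is impossible.
\end{proof}

The proofs also recover the equality $\CD^{n+1}=\CE^{n+1}$ for $n+1\le7$.
Bayer and Hetyei conjecture that in every rank the two cones are equal and
finitely generated, and we do not settle this.
Already in rank eight there is a facet that does not come from the two
families of Section~\ref{ineq} (\cite{BH2}).

\appendix

\section{The four special rays of rank 7}\label{special}

Here we prove Proposition~\ref{four}.
In each construction we patch all bad intervals, apply Lemma~\ref{crit},
and let $N$ tend to infinity.
The limits are expanded by (\ref{union}) and (\ref{seven}).
The first two constructions are variants of those in \cite[Appendix A]{BH},
and the third is essentially the one given there.
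The vector $X_4$ follows from $X_3$ by duality.

\subsection{The vector $X_1$}

Build a poset from $[1,5]$ and $[5,6]$, both with multiplicity $N^2$.
By (\ref{mobius}) the bad intervals are the $N^2$ intervals $[\0,y]$ with
$\rho(y)=6$, and each has $\mu=N^2-1$.
Patch them with $p=q=N$.
Then $f/N^4$ tends to
\[\bl{1,5}\bl{5,6}+\bl{1,2}\bl{2,5}=e_1+e_5+\bl{2,5}-\bl{1,6}=X_1 .\]

\subsection{The vector $X_2$}

Build a poset from $[1,3]$, $[3,4]$ and $[4,6]$, all with multiplicity
$N^2$.
The bad intervals are the $N^4$ intervals $[\0,y]$ with $\rho(y)=4$ and the
$N^4$ intervals $[x,\1]$ with $\rho(x)=3$.
Each has $\mu=N^2-1$.
Patch them with $p=q=N$.
The intervals $[y,\1]$ and $[\0,x]$ are chains, and no patch adds elements
to them.
So $f/N^6$ tends to
\begin{multline*}
\bl{1,3}\bl{3,4}\bl{4,6}+\bl{1,2}\bl{2,3}+\bl{4,5}\bl{5,6}\\
=e_1+e_2+e_3+e_4+e_5-\bl{1,4}-\bl{3,6}=X_2 .
\end{multline*}

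\subsection{The vector $X_3$}

Build $P'$ from $[1,2]$, $[3,4]$, $[4,5]$ and $[3,6]$, all with multiplicity
$N+1$.
Build $P''$ from $[1,5]$, $[3,5]$ and $[5,6]$, with multiplicities $N+1$,
$N^2$ and $N+1$.
In both, the ranks $0,1,2,6,7$ form the same poset $P^0$: between $\0$ and
$\1$ there are $N+1$ disjoint two-element chains, all below each of $N+1$
coatoms.
Let $P$ be the union of $P'$ and $P''$ along $P^0$.

In $P'$ and in $P''$ a bad interval must have gap $[3,5]$ or $[1,5]$, so its
endpoints lie in $P^0$.
An interval of $P$ with an endpoint outside $P^0$ is an interval of $P'$ or
of $P''$, and is therefore not bad.
Every chain of $P$ lies in $P'$ or in $P''$, so (\ref{hall}) gives
$\mu=\mu'+\mu''-\mu^0$ for endpoints in $P^0$.
Using (\ref{mobius}), the values on intervals of positive even rank are
\[\begin{array}{c|ccc|c}
\mbox{ranks of endpoints}&\mu'&\mu''&\mu^0&\mu\\ \hline
(0,2)\mbox{ or }(1,7)&0&0&0&0\\
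(2,6)&-N^2&N^2-1&-1&0\\
(0,6)&N^3&N&N&N^3
\end{array}\]
Patch the $N+1$ intervals of the last row with $p=N+1$ and $q=N^2-N+1$.
Only $O(N^2)$ chains are common to $P'$ and $P''$, so $f/N^4$ tends to
\begin{multline*}
\bl{1,2}\bl{3,4}\bl{4,5}+\bl{3,5}\bl{5,6}+\bl{1,2}\bl{2,5}\\
=e_{13}+e_{14}+e_5+\bl{2,5}-\bl{3,6}=X_3 .
\end{multline*}
This completes the proof of Proposition~\ref{four}.

\section{Facets in arbitrary rank}\label{allfacets}

The same coordinates shorten the proof of \cite[Theorem 4.6]{BH}.
The adjacency observation below and the use of a triangular system are
taken from the original proof.

\begin{theorem}[Bayer and Hetyei]
Every admissible form gives a facet of $\CE^{n+1}$.
Among admissible pairs in which $M$ misses all three-element maximal
intervals of $V$, different pairs give different facets.
\end{theorem}
\begin{proof}
Let $B$ be the sparse set whose dominoes make up $M$.
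By (\ref{rule}) the form is $F=\sum_{A\in{\cal F}}c_A$, where $A\in{\cal F}$
means that the dominoes of $A$ inside $V$ are exactly those of $B$.

First, a domino $I$ that misses $M$ and is not inside $V$ is adjacent to an
element of $M$.
For let $J$ be a maximal interval of $[0,n+1]\setminus V$ that meets $I$.
If $|J|=1$, Definition~\ref{adm}($ii$) puts a neighbor of $J$ in $M$.
If $|J|\ge2$, it puts every neighbor of $J$ that lies in $V$ in $M$.
Then $I\subseteq J$, and since $|J|\le3$, the domino $I$ is adjacent to such
a neighbor.

For each sparse $A\ne B$ we now find a vector of the cone on which $F$
vanishes.
If $A\notin{\cal F}$, take $e_A$.
If $A\in{\cal F}$, choose $i\in A\setminus B$.
Its domino is adjacent to that of some $k\in B$.
Merging these two among the dominoes of $A$ gives an even interval system,
with vector $e_{A\setminus\{i\}}+e_{A\setminus\{k\}}-e_A$.
There $F=1+0-1=0$.
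The vectors found are triangular with respect to inclusion, hence linearly
independent, and $F$ gives a facet.

The facet determines ${\cal F}$, whose smallest member $B$ determines $M$.
A domino $[i,i+1]$ that misses $M$ lies in $V$ exactly when
$B\cup\{i\}\notin{\cal F}$.
Under the extra hypothesis these dominoes cover $V\setminus M$, so $V$ is
determined as well.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BB}
M. M. Bayer and L. J. Billera,
Generalized Dehn-Sommerville relations for polytopes, spheres and Eulerian
partially ordered sets,
{\em Invent. Math.} {\bf 79} (1985), 143--157.

\bibitem{BH}
M. M. Bayer and G. Hetyei,
Flag vectors of Eulerian partially ordered sets,
{\em European J. Combin.} {\bf 22} (2001), 5--26.
References are to the version arXiv:math/9907144.

\bibitem{data}
M. M. Bayer and G. Hetyei,
Facets of the cone up to rank 7, note, 2000,
{\tt bayer.ku.edu/Eulerian/cone.pdf}.

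\bibitem{BH2}
M. M. Bayer and G. Hetyei,
Generalizations of Eulerian partially ordered sets, flag numbers, and the
M\"obius function,
{\em Discrete Math.} {\bf 256} (2002), 577--593; arXiv:math/0101075.

\bibitem{BK}
M. M. Bayer and A. Klapper,
A new index for polytopes,
{\em Discrete Comput. Geom.} {\bf 6} (1991), 33--47.

\bibitem{BiH}
L. J. Billera and G. Hetyei,
Linear inequalities for flags in graded partially ordered sets,
{\em J. Combin. Theory Ser. A} {\bf 89} (2000), 77--104; arXiv:math/9706220.

\bibitem{BL}
L. J. Billera and N. Liu,
Noncommutative enumeration in graded posets,
{\em J. Algebraic Combin.} {\bf 12} (2000), 7--24.

\bibitem{EC}
R. P. Stanley,
{\em Enumerative Combinatorics}, Vol.~1,
Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
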